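\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{center}
{\LARGE\bf Multicomponent Fokas-Lenells equations on generalized symmetric spaces and flag manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.} A polynomial Fokas-Lenells system is constructed for every $m$-symmetric space of a simple Lie group whose isotropy algebra has a nonzero centre. The case $m=2$ gives the equations of Gerdjikov and Ivanov on Hermitian symmetric spaces. The general case includes all flag manifolds, in particular those of $G_2$, $F_4$ and $E_8$. Each system has a Lax pair, two Hamiltonian structures which are proved to be compatible, and infinitely many independent local integrals in involution. The characteristic initial value problem is solved by a Riemann-Hilbert factorization. The condition on the centre is necessary for the construction. If the space is not symmetric, no change of the dependent variables turns the system into a reduction of a Hermitian symmetric one. Examples and reductions are given.}

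\section{Introduction}

The Fokas-Lenells (FL) equation \cite{Fo,LF} is, up to a change of variables, the first negative flow of the Kaup-Newell hierarchy \cite{KN}. Following the treatment of Schr\"odinger type equations in \cite{FK,For}, Gerdjikov and Ivanov \cite{GI} attached an FL system to each irreducible Hermitian symmetric space and gave its Lax pair and two Hamiltonian forms. Later work includes Darboux transformations for scalar and matrix FL equations \cite{MY,nc} and global existence for the scalar equation \cite{LCF}. These systems are all cubic and come from a $\mathbb Z_2$-grading. The construction does not apply to $G_2$, $F_4$ and $E_8$, which have no Hermitian symmetric spaces, or to a flag manifold as simple as $SU(3)/T^2$.

Here we replace the Cartan involution by an automorphism of any finite order $m$, inner or outer. The main step is to regard the field as a point of a nilpotent Lie group, and to replace its $x$-derivative in the Lax operator by the Maurer-Cartan form. This group is abelian exactly in the symmetric case.

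The closest earlier work beyond $\mathbb Z_2$-gradings concerns relatives of the massive Thirring model. Flat connections of the shape used below define the affine Toda systems coupled to matter of Ferreira, Gervais, S\'anchez Guill\'en and Saveliev \cite{FGSS}, who also gave a general solution in terms of highest weight modules. Skrypnyk \cite{Sk} obtained generalized Thirring equations from loop algebras with various gradings. In \cite{FGSS} the coefficients of both Lax operators are unknowns. We integrate the equations of degree $\le0$ in closed form and obtain a local second order system for a single potential; see Remark \ref{rToda}. To our knowledge this system and its bi-Hamiltonian formulation are new in the non-symmetric case. The tools are known ones: Dirac reduction \cite{DSKV}, formal diagonalization \cite{DS}, the Lenard-Magri scheme \cite{Ma} and the nonlinear d'Alembert method \cite{Kr,Te}.

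Section \ref{s2} contains the algebraic background. In Section \ref{s3} we derive the equations and show that they do not reduce to those of \cite{GI}. Section \ref{s4} treats the Hamiltonian structures and the integrals, and Section \ref{s5} the Riemann-Hilbert problem. Examples and reductions follow in Sections \ref{s6} and \ref{s7}, and Section \ref{s8} lists what remains open.

\section{Preliminaries}\label{s2}

\subsection{Generalized symmetric spaces}

Let $\g$ be a complex simple Lie algebra with Killing form $\langle\cdot,\cdot\rangle$. Let $\sigma$ be an automorphism of order $m\ge2$ and $\omega=e^{2\pi i/m}$. The eigenspaces $\g^{(j)}=\{X:\sigma X=\omega^jX\}$ form a $\mathbb Z_m$-grading. We write
\[
\fk=\g^{(0)},\qquad \fm=\g^{(1)}\oplus\dots\oplus\g^{(m-1)},\qquad \fz=\text{the centre of }\fk .
\]
The corresponding homogeneous space $G/K$ is called $m$-symmetric \cite{WG}. The irreducible Hermitian symmetric spaces are the case $m=2$, $\fz\neq0$.

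We use the following standard facts \cite{He}. The Killing form pairs $\g^{(j)}$ nondegenerately with $\g^{(-j)}$ and vanishes on all other pairs of eigenspaces. The elements of $\fz$ are semisimple. There is a $\sigma$-invariant compact real form, and its conjugation maps $\g^{(j)}$ onto $\g^{(-j)}$. We also need:
\begin{itemize}
\item[(S)] If $\g=\mathfrak a\oplus\mathfrak b$ with $[\mathfrak a,\mathfrak b]\subset\mathfrak b\ne0$, then only $0$ commutes with $\mathfrak b$.
\end{itemize}
Indeed, the subalgebra generated by $\mathfrak b$ is an ideal, so it equals $\g$.

\subsection{A nilpotent Lie algebra}

We work with formal Laurent series $X=\sum_j\lambda^jX_j$, where $X_j\in\g^{(j)}$. An integer subscript on a series denotes a coefficient, and $X_{\le0}$ is the part of degree $\le0$. Put
\[
\pi X=\sum_{j=1}^{m-1}\lambda^jX_j,\qquad \fs=\bigoplus_{j=1}^{m-1}\lambda^j\g^{(j)},\qquad (X|Y)=\langle X,Y\rangle_m .
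\]
With the bracket $\pi[X,Y]$, the space $\fs$ is a nilpotent Lie algebra of dimension $\dim\fm$. The form $(\cdot|\cdot)$ on $\fs$ is symmetric, nondegenerate and invariant. For $X,Y\in\fs$ only the degrees $2,\dots,2m-2$ occur in a product, so
\begin{equation}\label{split}
[X,Y]=\pi[X,Y]+\lambda^m[X,Y]_m+\lambda^m\pi(\lambda^{-m}[X,Y]),\qquad
\langle X,Y\rangle=\lambda^m(X|Y).
\end{equation}

\begin{lemma}\label{lab}
The algebra $\fs$ is abelian if and only if $[\fm,\fm]\subset\fk$, that is, $(\g,\fk)$ is a symmetric pair.
\end{lemma}
\begin{proof}
Let $1\le i,j\le m-1$. The algebra $\fs$ is abelian when $[\g^{(i)},\g^{(j)}]=0$ for all $i+j<m$. The compact conjugation turns this into the same condition for all $i+j>m$. The two conditions together say that $[\fm,\fm]\subset\fk$.
\end{proof}

\subsection{The field and its currents}

The field is a smooth function $Q(x,t)\in\fs$. We identify $\g$ with $\ad\g$ and set $\Theta=e^Q$. For a constant $B\in\fk$ define
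\begin{equation}\label{FR}
F=\Theta_x\Theta^{-1}=\sum_{n\ge0}\frac{\ad_Q^nQ_x}{(n+1)!},\qquad
R=\Theta B\Theta^{-1}=\sum_{n\ge0}\frac{\ad_Q^nB}{n!},\qquad W=\pi F .
\end{equation}
Since $Q=O(\lambda)$, each coefficient of these series is a polynomial in $Q$ and $Q_x$. We have $W=\theta_Q(Q_x)$, where $\theta_Q$ is a unipotent linear map of $\fs$. Both $\theta_Q$ and its inverse are polynomial in $Q$.

Let $\delta$ be a variation or a partial derivative. Put $\rho=\delta\Theta\,\Theta^{-1}$ and $r=\pi\rho=\theta_Q(\delta Q)$. Differentiating \eqref{FR} gives
\begin{equation}\label{var}
\delta R=[\rho,R],\qquad \delta F=\rho_x-[F,\rho],\qquad \delta W=r_x-\pi[W,r].
\end{equation}
In particular $R_x=[F,R]$.

\section{Fokas-Lenells equations on generalized symmetric spaces}\label{s3}

For constant $A,B\in\fk$ consider the Lax pair
\begin{equation}\label{Lax}
\Psi_x=U\Psi,\quad \Psi_t=V\Psi,\qquad
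U=W+\lambda^mA,\quad V=(\lambda^{-m}R)_{\le0}.
\end{equation}
Its curvature $Z=U_t-V_x+[U,V]$ may contain all powers from $\lambda^{-m}$ to $\lambda^m$, while $Q$ has only $m-1$ coefficients. The pair gives a determined system when $Z=\pi Z$ for all $Q$.

\begin{theorem}\label{tLax}
If $A,B\in\fz$, then $Z=\pi Z$ for all $Q$. The pair \eqref{Lax} is compatible for all $\lambda$ if and only if
\begin{equation}\label{FL}
W_t+\pi[U,V]=0,
\end{equation}
that is,
\begin{equation}\label{FLc}
\partial_tW_j+[A,R_j]+\sum_{k=j}^{m-1}[W_k,R_{m+j-k}]=0,\qquad j=1,\dots,m-1 .
\end{equation}
Conversely, if $B\ne0$ and $Z=\pi Z$ for all $Q$, then $A,B\in\fz$.
\end{theorem}

\begin{proof}
Let $M=\lambda^{-m}R$, so that $M_x=[F,M]$. Since $U-F=\lambda^m(A-F_m)+O(\lambda^{m+1})$,
\begin{equation}\label{key}
[U,M]-M_x=[U-F,M]=[A-F_m,B]+O(\lambda).
\end{equation}
Both $U$ and $V-M$ are $O(\lambda)$, so $Z$ agrees with \eqref{key} up to $O(\lambda)$. The coefficient of $\lambda^m$ in $Z$ is $[A,V_0]=[A,R_m]$. Therefore
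\[
Z=[A-F_m,B]+\big(W_t+\pi[U,V]\big)+\lambda^m[A,R_m].
\]
As $F_m,R_m\in\fk$, the first and last terms vanish for $A,B\in\fz$.

Conversely, suppose that they vanish for all $Q$. The quadratic part of $F_m$ is $\frac12[Q,Q_x]_m$, so $B$ commutes with all these elements. They span $\fk$, because an $X\in\fk$ orthogonal to all of them commutes with $\fm$ and is zero by (S). Hence $B\in\fz$.

In the same way $A$ commutes with all $[Q,[Q,B]]_m$. If $X\in\fk$ is orthogonal to these, then $(Q|\ad_X\ad_BQ)=0$ for all $Q$. The operator $\ad_X\ad_B$ is symmetric, being a product of commuting skew operators, so it vanishes. Thus $X$ commutes with $\im\ad_B$, and (S) with $\mathfrak a=\ker\ad_B$ gives $X=0$. Hence $A\in\fz$.
\end{proof}

From now on $A,B\in\fz\setminus\{0\}$. We call \eqref{FL} the FL system of $G/K$. Since $W=\theta_Q(Q_x)$, it is a polynomial hyperbolic system,
\begin{equation}\label{hyp}
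Q_{xt}+\Gamma_Q(Q_x,Q_t)+\theta_Q^{-1}\pi[U,V]=0,\qquad
\Gamma_Q(a,b)=\theta_Q^{-1}(\partial_b\theta_Q)(a).
\end{equation}
Here $\partial_b$ is the derivative with respect to $Q$ in the direction $b$, and $\pi[U,V]$ depends only on $Q$ and $Q_x$. The linearization at $Q=0$ is $Q_{xt}=\ad_A\ad_BQ$.

In characteristic coordinates the matrix FL equations and all the systems of \cite{GI} have the form
\begin{equation}\label{old}
w_{xt}=N_1(x,t,w,w_x)+N_2(x,t,w,w_t);
\end{equation}
see Section \ref{e2}. The term $\Gamma_Q$ separates \eqref{FL} from this whole class.

\begin{theorem}\label{tnew}
Suppose that $(\g,\fk)$ is not a symmetric pair. Then there is no smooth substitution $w=\varphi(x,t,Q)$, defined on an open set and with injective differential in $Q$, that takes all local solutions of \eqref{FL} to solutions of a system \eqref{old}. The number of components of $w$ is arbitrary.
\end{theorem}

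\begin{proof}
Suppose that $\varphi$ exists and fix $(x,t,Q)$. By Theorem \ref{tRH} below and translation invariance, every pair $a=Q_x$, $b=Q_t$ is attained at this point by a local solution. By \eqref{hyp}, $w_{xt}$ is the sum of a function of $a$, a function of $b$ and
\[
\varphi''(a,b)-\varphi'\,\Gamma_Q(a,b),
\]
where primes denote real derivatives in $Q$. By \eqref{old}, this bilinear expression is itself a function of $a$ plus a function of $b$, so it vanishes. Since $\varphi'$ is injective, $\Gamma_Q$ is symmetric. But the last formula of \eqref{var} with $\delta=\partial_t$ reads
\[
\theta_Q\big(\Gamma_Q(a,b)-\Gamma_Q(b,a)\big)=\pi[\theta_Qb,\theta_Qa].
\]
Hence $\fs$ is abelian, contrary to Lemma \ref{lab}.
\end{proof}

\begin{remark}\label{rToda}\rm
Suppose that $\ad_B$ is invertible on $\fm$. Take any flat pair
\[
\hat U=\lambda\hat U_1+\dots+\lambda^{m-1}\hat U_{m-1}+\lambda^mA,\qquad
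\hat V=\lambda^{-m}B+\lambda^{1-m}\hat V_{1-m}+\dots+\hat V_0
\]
on a rectangle; this is the shape considered in \cite{FGSS}. Since $R_j-[Q_j,B]$ depends only on $Q_1,\dots,Q_{j-1}$, there is a unique $Q$ with $V_{<0}=\hat V_{<0}$. The negative powers in the curvature give $[\hat U-U,V]_{<0}=0$, hence $\hat U=U$. The power $\lambda^0$ gives $(\hat V_0-V_0)_x=0$, and a gauge transformation generated by $\fk$ and depending only on $t$ removes this difference. So every such pair is gauge equivalent to \eqref{Lax}, and \eqref{FL} is a local potential form of the Thirring type system.
\end{remark}

\section{Bi-Hamiltonian formulation}\label{s4}

\subsection{Two compatible structures}

In this section the fields and their derivatives decay rapidly as $|x|\to\infty$. For $\xi(x)\in\fs$ define
\begin{align}
\cE\xi&=\xi_x-\pi[W,\xi],\label{E}\\
\cD\xi&=\cD_0\xi+\big[W,\partial_x^{-1}[W,\xi]_m\big],\qquad
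\cD_0\xi=[A,\xi]+\pi(\lambda^{-m}[W,\xi]).\label{D}
\end{align}
The operator $\cE$ is skew-adjoint, and $\cD_0$ is pointwise skew with respect to $(\cdot|\cdot)$. By \eqref{var}, $\delta W=\cE r$. The Hamiltonians are
\begin{equation}\label{H}
\cH_1=\int\langle B,F_m\rangle\,dx,\qquad \cH_2=\int\langle R,F-U\rangle_{2m}\,dx .
\end{equation}
Their densities are polynomials in $Q$ and $Q_x$.

We write $\xi=\delta\cH/\delta W$ if $\delta\cH=\int(\xi|\delta W)\,dx$ for all compactly supported $\delta Q$. This determines $\xi$ up to $\ker\cE$. For $\cH_1$ we take the decaying choice, and for $\cH_2$ the choice will not matter.

Nonlocal Poisson structures are understood as in \cite{DSKV}. We use Theorem 2.2 of that paper in the following form. Let a Poisson operator $P$ be written in blocks with respect to two groups of variables $(u',u'')$, and let $P_{22}$ be invertible as a matrix pseudodifferential operator. Then $P_{11}-P_{12}P_{22}^{-1}P_{21}$, evaluated at a constant value of $u''$, is a Poisson operator in $u'$.

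\begin{theorem}\label{tH}
The operators $\cD$ and $\cE$ are compatible Poisson structures. The system \eqref{FL} can be written as
\begin{equation}\label{biH}
W_t=\cD\,\frac{\delta\cH_1}{\delta W}=\cE\,\frac{\delta\cH_2}{\delta W},
\end{equation}
and it conserves $\cH_1$ and $\cH_2$.
\end{theorem}

\begin{proof}
{\it Compatibility.} On fields $u(x)\in\g$ take the Lie-Poisson operator $\eta\mapsto\eta_x-[u,\eta]$ of the affine algebra. Write $u=u'+u''$ with $u'\in\fm$, $u''\in\fk$. The block $P_{22}=\partial_x-\ad_{u''}$ is invertible, since its leading coefficient is the identity. Fix a number $\mu\ne0$ and reduce at $u''=\mu^mA$. There $P_{22}=\partial_x$, because $A\in\fz$. The reduced Poisson operator is
\[
\eta\longmapsto\eta_x-\mu^m[A,\eta]-[u',\eta]_{\fm}-\big[u',\partial_x^{-1}[u',\eta]_{\fk}\big],\qquad \eta\in\fm .
\]
Evaluation at $\lambda=\mu$ is a linear isomorphism $\fs\to\fm$, and we use it to change variables: $u'=W(\mu)$. By \eqref{split}, a gradient $\xi$ in the variable $W$ corresponds to $\eta=\mu^{-m}\xi(\mu)$, and the operator becomes
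\[
\mu^{-m}\cE-\cD .
\]
It is Poisson for every $\mu\ne0$. The conditions defining a Poisson operator are at most quadratic in the operator. Comparing powers of $\mu^{-m}$ shows that $\cD$ and $\cE$ are Poisson and compatible.

{\it The Hamiltonians.} From \eqref{var} and $R_x=[F,R]$,
\begin{equation}\label{dH}
\delta\langle R,F-U\rangle=\lambda^m\langle\rho,[U,M]-M_x\rangle-\langle R,\delta W\rangle+\langle R,\rho\rangle_x .
\end{equation}
Both $\rho$ and $[U,M]-M_x$ are $O(\lambda)$, the latter by \eqref{key}.

The coefficient $\langle R,F-U\rangle_m$ differs from $\langle B,F_m\rangle$ by a constant. So the power $\lambda^m$ in \eqref{dH} gives $\delta\cH_1/\delta W=-\pi R$. Next, $\partial_xR_m=[F,R]_m=[W,\pi R]_m$, and $V=\lambda^{-m}B+\lambda^{-m}\pi R+R_m$. Hence
\[
\cD(\pi R)=[A,\pi R]+\pi(\lambda^{-m}[W,\pi R])+[W,R_m]=\pi[U,V].
\]
This is the first form in \eqref{biH}.

The power $\lambda^{2m}$ in \eqref{dH} gives
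\begin{align*}
\delta\cH_2&=\int\Big(\big(r\,\big|\,\pi[U,M]-\pi M_x\big)-(\pi M|\cE r)\Big)dx\\
&=\int\big(r\,\big|\,\pi[U,M]-\pi[W,\pi M]\big)dx=\int\big(r\,\big|\,\pi[U,V]\big)dx .
\end{align*}
In the last step we used $\pi[U,M-V]=\pi[W,\pi M]$. Here $r$ is an arbitrary compactly supported function, and $\int(\xi|\delta W)dx=-\int(\cE\xi|r)dx$. So $\xi=\delta\cH_2/\delta W$ exactly when $\cE\xi=-\pi[U,V]$. This triangular system is solvable by successive quadratures, and the second form follows.

{\it Conservation.} Take $\delta=\partial_t$ on a solution. Then
\[
\frac{d\cH_1}{dt}=\int(\pi R|\cD\pi R)dx=-\int\langle\partial_xR_m,R_m\rangle dx=0,\qquad
\frac{d\cH_2}{dt}=-\int(r|\cE r)dx=0.\qedhere
\]
\end{proof}

\subsection{Integrals of motion}

Let $\fc=\ker\ad_A$ and $\fz_A=\{C\in\fz:[C,\fc]=0\}$. The space $\fz_A$ contains $A$, and equals $\fz$ for generic $A$. As in \cite{DS}, there is a series $T=\exp\sum_{j<0}\lambda^jY_j$, with $Y_j\in\g^{(j)}\cap\im\ad_A$, such that
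\begin{equation}\label{diag}
T^{-1}UT-T^{-1}T_x=\lambda^mA+h,\qquad h=\sum_{j<m}\lambda^jh_j,\quad h_j\in\g^{(j)}\cap\fc .
\end{equation}
Indeed, the power $\lambda^{m+j}$ expresses $h_{m+j}-[A,Y_j]$ through terms already found, and $\g=\fc\oplus\im\ad_A$. All $Y_j$ and $h_j$ are differential polynomials in $W$ without constant term.

\begin{theorem}\label{tI}
For $C\in\fz_A$ and $k\ge0$, the expression $\langle C,h\rangle_{-km}$ is the density of a local conservation law of \eqref{FL}. The integrals $I^C_k=\int\langle C,h\rangle_{-km}dx$ are in involution with respect to $\cD$ and $\cE$. If $C$ runs through a basis of $\fz_A$, any finite set of them has linearly independent gradients at some $W$.
\end{theorem}

\begin{proof}
The element $C$ commutes with $\lambda^mA+h$. Therefore $S=TCT^{-1}$ satisfies $S_x=[U,S]$, and varying \eqref{diag} gives
\begin{equation}\label{dh}
\delta\langle C,h\rangle=\langle S,\delta W\rangle-\langle C,T^{-1}\delta T\rangle_x .
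\end{equation}
On a solution $\langle S,W_t\rangle=\langle S,V_x-[U,V]\rangle=\langle S,V\rangle_x$. This proves the first statement.

Write
\[
S=C+\sum_{k\ge0}\lambda^{-(k+1)m}(\xi^k+s^k),\qquad \xi^k\in\fs,\quad s^k\in\fk,
\]
where the upper index is a label, and put $\xi^{-1}=0$, $s^{-1}=C$. By \eqref{dh}, $\xi^k=\delta I_k^C/\delta W$. By \eqref{split}, the equation $S_x=[U,S]$ splits into
\begin{equation}\label{Len}
s^k_x=[W,\xi^{k+1}]_m,\qquad \cE\xi^k=\cD_0\xi^{k+1}+[W,s^k],\qquad k\ge-1 .
\end{equation}
Thus $\cD\xi^{k+1}=\cE\xi^k$ for $k\ge0$, and $\cD\xi^0=[C,W]$.

Let $\tilde\xi^l,\tilde s^l$ belong to a second element $\tilde C\in\fz_A$, and put $a_{k,l}=\int(\xi^k|\cE\tilde\xi^l)dx$. For $k,l\ge0$, equations \eqref{Len} give
\begin{align*}
a_{k,l}&=\int\Big((\xi^k|\cD_0\tilde\xi^{l+1})-\langle s_x^{k-1},\tilde s^l\rangle\Big)dx\\
&=-\int\Big((\tilde\xi^{l+1}|\cD_0\xi^k)-\langle\tilde s^l_x,s^{k-1}\rangle\Big)dx=a_{k-1,l+1}.
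\end{align*}
Hence $a_{k,l}=a_{-1,k+l+1}=0$. The $\cD$-bracket $\int(\xi^k|\cD\tilde\xi^l)dx$ equals $a_{k,l-1}=0$ for $l\ge1$, and equals $\int\langle s_x^{k-1},\tilde C\rangle dx=0$ for $l=0$.

The part of $\xi^k$ that is linear in $W$ lies in $\im\ad_A$, and by \eqref{Len} it equals $\ad_A^{-k-1}[C,\partial_x^kW]$. Take $W=\epsilon e^{-x^2}w$, where $w$ has a nonzero component in every weight space of $\fz$ in $\fs$. By (S), $[C,w]=0$ only for $C=0$. The derivatives of $e^{-x^2}$ are linearly independent. So the linear parts of the gradients are independent, and any finite set of gradients is independent for small $\epsilon\neq0$.
\end{proof}

The local flows $W_{t_k}=\cE\xi^k$ therefore commute. They form the Kaup-Newell hierarchy of $G/K$.

\section{The Riemann-Hilbert problem}\label{s5}

The characteristics of \eqref{hyp} are the coordinate lines. We prescribe smooth $\fs$-valued data
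\begin{equation}\label{data}
Q(x,0)=f(x),\qquad Q(0,t)=g(t),\qquad f(0)=g(0),
\end{equation}
for $x,t\in\mathbb R$, with no assumption of decay or smallness. The method is that of \cite{Kr} and \cite[\S5.6]{Te}.

Let $\Phi(x,\lambda)$ and $\Xi(t,\lambda)$ solve the linear equations
\[
\Phi_x=U[f]\Phi,\qquad \Xi_t=V[g]\Xi,\qquad \Phi|_{x=0}=\Xi|_{t=0}=1 .
\]
They take values in $\mathrm{Aut}\,\g$ and have determinant $1$. Consider the problem
\begin{equation}\label{RH}
\Psi_-=\Psi_+\,\Xi\,\Phi^{-1}\quad\text{on }|\lambda|=1,\qquad \Psi_+|_{\lambda=0}=1 .
\end{equation}
Here $\Psi_+$ and $\Psi_-$ are power series in $\lambda$ and $\lambda^{-1}$ respectively, with coefficients in $\mathrm{End}\,\g$, converging absolutely on the circle. On the axes $(\Psi_+,\Psi_-)=(\Phi,1)$ and $(1,\Xi)$ are solutions.

\begin{theorem}\label{tRH}
The set of $(x,t)$ for which \eqref{RH} is solvable is open. On its connected component $\Omega$ containing the axes,
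\begin{equation}\label{sol}
Q(x,t)=\pi\log\big(\Psi_+(x,t,\lambda)\,e^{g(t)}\big)
\end{equation}
is a smooth solution of \eqref{FL}, \eqref{data}; the logarithm is taken as a power series in $\lambda$. Conversely, if \eqref{FL}, \eqref{data} has a smooth solution on a coordinate rectangle containing the origin, then the rectangle lies in $\Omega$ and the solution is \eqref{sol}. If $f$ and $g$ are entire, then $Q$ extends to a meromorphic solution on $\mathbb C^2$.
\end{theorem}

\begin{proof}
{\it The factorization.} Put $\mathcal G=\Xi\Phi^{-1}$. By Liouville's theorem, a solution of \eqref{RH} has $\det\Psi_\pm=1$ and is unique. Let $\mathcal T\phi=(\phi\,\mathcal G)_{>0}$ act on absolutely convergent series in positive powers of $\lambda$. If $\mathcal T$ is invertible, then $\Psi_+=1-\mathcal T^{-1}(\mathcal G_{>0})$ solves \eqref{RH}. If \eqref{RH} is solvable, then $\psi\mapsto(\psi\Psi_-^{-1})_{>0}\Psi_+$ is the inverse of $\mathcal T$. So solvability is an open condition, and $\Psi_\pm$ are smooth in $(x,t)$.

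For $a,b\in\g$ the two functions $\Psi_\pm[\Psi_\pm^{-1}a,\Psi_\pm^{-1}b]$ agree on the circle, because $\mathcal G\in\mathrm{Aut}\,\g$. They are therefore constant and equal to $[a,b]$, so $\Psi_\pm\in\mathrm{Aut}\,\g$. Uniqueness gives $\Psi_\pm(\omega\lambda)=\sigma\Psi_\pm(\lambda)\sigma^{-1}$. Consequently \eqref{sol} lies in $\fs$, and
\begin{equation}\label{hat}
\hat\Theta:=\Psi_+e^{g}=e^Q+\lambda^mc+O(\lambda^{m+1}),\qquad c\in\fk .
\end{equation}
On $\Omega$ the value $\Psi_-(\infty)$ lies in the identity component of the centralizer of $\sigma$ in $\mathrm{Aut}\,\g$. That group has Lie algebra $\fk$, so $\Psi_-(\infty)$ fixes $A$.

{\it Existence.} Let $\Psi=\Psi_+\Xi=\Psi_-\Phi$. Then
\[
\Psi_x\Psi^{-1}=\Psi_{+,x}\Psi_+^{-1}=\Psi_{-,x}\Psi_-^{-1}+\Psi_-U[f]\Psi_-^{-1}.
\]
The middle expression has only positive powers. It equals $\hat\Theta_x\hat\Theta^{-1}$, so its $\pi$-part is $W[Q]$. The right expression has highest term $\lambda^mA$. Hence $\Psi_x\Psi^{-1}=U[Q]$. Similarly
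\[
\Psi_t\Psi^{-1}=\Psi_{-,t}\Psi_-^{-1}=\Psi_{+,t}\Psi_+^{-1}+\Psi_+V[g]\Psi_+^{-1}
\]
has no positive powers, and so equals $(\lambda^{-m}\hat\Theta B\hat\Theta^{-1})_{\le0}$. By \eqref{hat} and $[c,B]=0$, this is $V[Q]$. Theorem \ref{tLax} shows that $Q$ solves \eqref{FL}.

At $x=0$ we have $\Psi_+=1$, so $Q=g$. At $t=0$ we have $\Psi_+=\Phi$. Modulo $\lambda^m$, the series $\Phi e^{f(0)}$ and $e^{f(x)}$ solve the same linear equation with the same initial value. So $Q=f$.

{\it Uniqueness.} Given a solution on a rectangle, solve \eqref{Lax} there with $\Psi(0,0)=1$. The function $\Psi_+=\Psi\Xi^{-1}$ solves the $x$-equation and equals $1$ at $x=0$. It is therefore entire in $\lambda$ and equals $1$ at $\lambda=0$. In the same way $\Psi_-=\Psi\Phi^{-1}$ is entire in $\lambda^{-1}$. This pair solves \eqref{RH}. Modulo $\lambda^m$, the series $\Psi_+e^g$ and $e^Q$ solve the same equation in $x$ and agree at $x=0$, which gives \eqref{sol}.

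{\it Entire data.} A Toeplitz operator with an invertible, absolutely convergent symbol is Fredholm \cite{CG}. So $\mathcal T$ is an entire family of Fredholm operators on $\mathbb C^2$, invertible at the origin. By the analytic Fredholm theorem $\mathcal T^{-1}$ is meromorphic. The expression \eqref{sol} is a polynomial in $g$ and finitely many coefficients of $\Psi_+$, so it is meromorphic. It satisfies \eqref{FL} by analytic continuation.
\end{proof}

\section{Examples of multi-component Fokas-Lenells equations}\label{s6}

\subsection{Hermitian symmetric spaces, $m=2$}\label{e2}

Here $Q=\lambda Q_1$, and \eqref{FLc} becomes
\[
Q_{1,xt}+[A,[Q_1,B]]+\tfrac12\big[Q_{1,x},[Q_1,[Q_1,B]]\big]=0 .
\]
Let $J\in\fz$ be normalized so that $\ad_J$ has eigenvalues $\pm1$ on $\fm$, and take $A=B=-iJ$. Write $-ie^{2it\ad_J}Q_1(x+t,t)=q+p$, with $[J,q]=q$ and $[J,p]=-p$. Then
\begin{align*}
iq_{xt}-iq_{xx}+iq+2q_x-[q_x,[q,p]]&=0,\\
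ip_{xt}-ip_{xx}+ip-2p_x-[p_x,[q,p]]&=0 .
\end{align*}
These are the equations of \cite{GI}. The operators reduce to $\cE=\partial_x$ and $\cD=\ad_A+\ad_{W_1}\partial_x^{-1}\ad_{W_1}$. In the variables of that paper its two Hamiltonian operators are $\cD-\cE$ and $-\cE$, so Theorem \ref{tH} includes their compatibility.

\subsection{Flag manifolds}

A flag manifold is given by a nonempty set $\Pi$ of simple roots. Let $J$ be the Cartan element on which the roots in $\Pi$ equal $1$ and the other simple roots vanish. The eigenspaces of $\ad_J$ give a grading $\g=\g_{-d}\oplus\dots\oplus\g_d$ with $\g_d\ne0$. Take
\[
m=d+1,\qquad \sigma=\exp(2\pi i\ad_J/m).
\]
Then $\fk=\g_0$, $\dim\fz=|\Pi|$, and $\g^{(j)}=\g_j\oplus\g_{j-m}$ for $1\le j\le d$. Thus every flag manifold carries a family of FL systems, with $2|\Pi|$ constants in $A$ and $B$. The Hermitian symmetric spaces are the case $d=1$. For $d\ge2$ we have $[\g_1,\g_1]=\g_2\neq0$, and Theorem \ref{tnew} applies.

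\subsection{The case $m=3$ and the exceptional groups}

Write $Q=\lambda q+\lambda^2p$ and $w=W_2=p_x+\frac12[q,q_x]$. Since $[[q,p],B]=0$,
\[
R_1=[q,B],\qquad R_2=[p,B]+\tfrac12[q,R_1],\qquad R_3=[p,R_1]+\tfrac16[q,[q,R_1]] .
\]
The system is
\begin{equation}\label{m3}
\begin{aligned}
q_{xt}+[A,R_1]+[w,R_2]+[q_x,R_3]&=0,\\
w_t+[A,R_2]+[w,R_3]&=0 .
\end{aligned}
\end{equation}
For every $\g\ne sl(2)$ the coroot $J$ of the highest root gives a grading with $d=2$. In particular \eqref{m3} applies to
\[
G_2/U(2),\qquad F_4/(Sp(3)\cdot U(1)),\qquad E_8/(E_7\cdot U(1)),
\]
with $10$, $30$ and $114$ components respectively.

\subsection{The flag manifold $SU(3)/T^2$}\label{e3}

Take indices modulo $3$ and put $e_k=E_{k,k+1}$, $f_k=E_{k+1,k}$. Let $q=\sum q_ke_k$, $p=\sum p_kf_k$, $[A,e_k]=a_ke_k$ and $[B,e_k]=b_ke_k$, so that $\sum a_k=\sum b_k=0$. For a cyclic permutation $(k,i,j)$ of $(1,2,3)$ we have $[e_i,e_j]=f_k$ and $[f_i,f_j]=-e_k$. Also $[e_k,f_l]=0$ for $k\ne l$, and $[[e_l,f_l],e_k]=(3\delta_{kl}-1)e_k$. Equations \eqref{m3} become
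\begin{equation}\label{su3}
q_{k,xt}=a_kb_kq_k+\nu_kq_{k,x}+w_iy_j-w_jy_i,\qquad w_{k,t}=a_ky_k-\nu_kw_k,
\end{equation}
where
\begin{align*}
w_k&=p_{k,x}+\tfrac12(q_iq_{j,x}-q_jq_{i,x}),\qquad y_k=b_kp_k+\tfrac12(b_i-b_j)q_iq_j,\\
\nu_k&=2b_kp_kq_k-b_ip_iq_i-b_jp_jq_j+\tfrac12(b_i-b_j)q_1q_2q_3 .
\end{align*}
If only one pair $(q_k,p_k)$ is nonzero, it solves the scalar FL system. The three pairs interact through quadratic three-wave terms, which are absent for $m=2$.

\subsection{A space that is not a flag manifold}

Let $\g=so(2+n_1+n_2)$ with $n_1,n_2\ge3$. Let $\sigma$ be conjugation by the block-diagonal matrix made of a rotation through $\pi/2$, $1_{n_1}$ and $-1_{n_2}$. Then $m=4$, $\fk=so(2)\oplus so(n_1)\oplus so(n_2)$ and $\fz=so(2)$. The centralizer of $\fz$ is larger than $\fk$, so $G/K$ is not a flag manifold. The automorphism is outer when $n_1$ and $n_2$ are odd. Theorems \ref{tLax}--\ref{tRH} all apply.

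\section{Reductions}\label{s7}

We use a reduction group in the sense of Mikhailov \cite{Mi}. Let $\tau$ be a linear or antilinear involutive automorphism of $\g$ such that
\[
\tau\g^{(j)}=\g^{(j)},\qquad \tau A=\varepsilon A,\qquad\tau B=\varepsilon B,\qquad \varepsilon=\pm1 .
\]
It acts on series coefficient by coefficient. The substitution $Q(x,t)\mapsto\tau Q(\varepsilon x,\varepsilon t)$ replaces $U$, $V$, $Z$ by $\varepsilon\tau U$, $\varepsilon\tau V$, $\tau Z$, evaluated at $(\varepsilon x,\varepsilon t)$. So it maps solutions to solutions. By the uniqueness in Theorem \ref{tRH}, the constraint
\begin{equation}\label{red}
Q(x,t)=\tau Q(\varepsilon x,\varepsilon t)
\end{equation}
holds on any rectangle in $\Omega$ centred at the origin once it holds on the axes. The reduction is local for $\varepsilon=1$ and nonlocal for $\varepsilon=-1$.

In Section \ref{e2}, $\tau X=-X^\dagger$ and its product with $\sigma$ give the reduction $p=\pm q^\dagger$ of \cite{GI}. Likewise $\tau X=-X^T$ leads to the nonlocal reduction $p(x,t)=\mp q^T(-x,-t)$.

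In Section \ref{e3}, let $\tau$ be antilinear with $e_1\leftrightarrow e_2$, $f_1\leftrightarrow f_2$, $e_3\mapsto-e_3$ and $f_3\mapsto-f_3$. For $a_2=\bar a_1$ and $b_2=\bar b_1$ we obtain
\[
q_2=\bar q_1,\qquad p_2=\bar p_1,\qquad q_3,\,p_3\in i\mathbb R .
\]
For $a_2=-\bar a_1$ and $b_2=-\bar b_1$ the same $\tau$ gives a nonlocal version of \eqref{su3}.

\section{Conclusions and discussion}\label{s8}

The FL equations extend from Hermitian symmetric spaces to all $m$-symmetric spaces of simple groups with $\fz\ne0$. This is the largest class for which a Lax pair of the form \eqref{Lax} with $B\neq0$ closes. The extended systems are bi-Hamiltonian, have infinitely many integrals in involution, and are solved locally by \eqref{sol}.

We have not proved global regularity for any real form; the domain $\Omega$ is not claimed to be the whole plane. There is a new difficulty here. A nilpotent operator that is skew for a definite form is zero, so $(\cdot|\cdot)$ cannot be definite on a real form of a non-abelian $\fs$. The density $(W|W)$, which is definite under the Hermitian reduction for $m=2$, therefore gives no a priori bound in the non-symmetric case. Finding the reductions and data for which $\Omega=\mathbb R^2$, and constructing regular solitons, are natural next problems.

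\end{document}
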